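# Posterior Predictive P-values Control False Alarms Exactly When the Prior Is Doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small posterior predictive p-value (ppp value) is usually taken as safe evidence against a model, since such values are believed to be conservative. The known support for this belief is either an average over the prior or a limit theorem for regular models. This article determines when false alarms are controlled at every parameter value, sample size and discrepancy. The answer is a zero–one law, valid for all models with bounded likelihood ratios and for compact analytic models, singular ones included. If the prior is a doubling measure for the Hellinger distance, the probability that the ppp falls below $\alpha$ is at most $\alpha^{1-o(1)}$. If it is not, the worst-case probability is one, for every $\alpha$, and calibration by double simulation does not help. The second alternative occurs for the two-component normal mixture with uniform priors, checked by its skewness. In finite-dimensional models a reweighting of the posterior draws restores control. In nonparametric models no prior can do so.

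*Key words:* calibration of ppp values, doubling measures, Hellinger distance, hierarchical models, mixtures, model criticism, posterior predictive p-values, singular models

## 1. Introduction and summary

A statistician whose posterior predictive check returns .001 will normally change the model. That is reasonable only if a correct model rarely produces such a number. We ask for which models and priors this is so.

*1.1. Existing approaches.* The ppp goes back to Guttman (1967) and Rubin (1984), and was developed by Meng (1994) and Gelman, Meng and Stern (1996). Two kinds of guarantee are known.

Meng proved that $\Pr\{\mathrm{ppp}\le\alpha\}\le2\alpha$ when the parameter is itself drawn from the prior. Barber and Ramdas (2026) extend this to finitely many replicates. Such an average says little about the parameter value actually at hand. Robins, van der Vaart and Ventura (2000) held the parameter fixed, and found the ppp to be asymptotically uniform or conservative. They require a regular model and an asymptotically normal discrepancy.

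Hjort, Dahl and Steinbakk (2006; henceforth HDS) made the ppp exactly uniform under the prior predictive distribution. They point out that this calibration loses its meaning when one would not be willing to sample from the prior, and they name hierarchical models as a direction for further work (their Sections 9.3 and 10.5). Another line of research obtains frequentist guarantees by replacing posterior predictive replicates with conditional ones; see Bayarri and Berger (2000), Barber and Janson (2022), and Bhaduri, Bhattacharyya, Barber and Janson (2025). We know of no general frequentist theory for the ppp itself outside regular models, although this is where it is most needed.

*1.2. The ppp and its calibrations.* Let $Y=(Y_1,\ldots,Y_n)$ be i.i.d. from $P_\theta$, $\theta\in\Theta$, with jointly measurable densities $f_\theta$. The parameter need not be identifiable. Write $\Pr_\theta$ and $\mathrm E_\theta$ for the law of the sample, $L_\theta$ for the likelihood, $\pi$ for a proper prior, and $m=\int L_t\,\pi(dt)$ for the marginal. For a discrepancy $D$, put
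$$p_t(y)=\Pr\nolimits_t\{D(Y,t)\ge D(y,t)\},\qquad \mathrm{ppp}(y)=\int p_t(y)\,\pi(dt\mid y).\tag{1.1}$$

Three variants are also in use.

- The cppp of HDS is the probability that $\mathrm{ppp}(Y)\le\mathrm{ppp}(y)$ when $Y$ is drawn from $m$.
- Their $\mathrm{cppp}^*$ is the same probability when $Y$ is drawn from the posterior predictive distribution. It is itself a ppp, with discrepancy $-\mathrm{ppp}$.
- The sampled p-value, spp, is $p_t(y)$ for a single posterior draw $t$ (Johnson, 2007; Gosselin, 2011).

Since freedom to choose $D$ is the main attraction of the method, we study the worst-case false alarm rate
$$S(\alpha)=\sup_{n,\theta,D}\Pr\nolimits_\theta\{\mathrm{ppp}(Y)\le\alpha\}.\tag{1.2}$$

*1.3. The zero–one law.* Let $h^2(\theta,t)=\int(f_\theta^{1/2}-f_t^{1/2})^2$ and $B(\theta,r)=\{t:h(\theta,t)<r\}$. The prior is *doubling* if $\pi(B(\theta,2r))$ is at most a fixed multiple of $\pi(B(\theta,r))$, for all $\theta\in\Theta$ and $r>0$. Equivalently, for some $C_0$ and $s$,
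$$\pi(B(\theta,Kr))\le C_0K^s\,\pi(B(\theta,r))\quad\text{for all }\theta,\ r>0,\ K\ge1.\tag{1.3}$$
The model is *finite-dimensional* if, for some $C$ and $d$,
$$\text{each ball of radius }Kr\text{ holds at most }CK^d\text{ points at mutual distances}\ge r.\tag{1.4}$$
Comparing the masses of disjoint balls shows that (1.3) implies (1.4) with $d=s$.

**Main Theorem.** *Suppose that the ratios $f_\theta/f_t$ are uniformly bounded, or that the model is analytic in the sense of Section 5.2.*

1. *If $\pi$ is doubling, then $S(\alpha)\le C_\varepsilon\alpha^{1-\varepsilon}$ for every $\varepsilon>0$. The same bound holds for $\mathrm{cppp}^*$ and spp.*
2. *If $\pi$ is not doubling, then $S(\alpha)=1$ for every $\alpha\in(0,1)$. The same holds for cppp, $\mathrm{cppp}^*$ and spp.*
3. *A compact model carries a doubling prior if and only if it is finite-dimensional. Every analytic model is finite-dimensional.*

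Here a model is called compact when $\Theta$ is a compact metric space on which $\theta\mapsto P_\theta$ is continuous for $h$.

*Example: a normal mixture.* Take $(1-w)\mathrm N(\mu_1,1)+w\mathrm N(\mu_2,1)$, with uniform priors on $w\in[0,1]$ and $\mu_1,\mu_2\in[-1,1]$, and check it by the third central sample moment. Section 6.1 gives parameter values, depending on $n$, at which both ppp and cppp tend to zero in probability. The model is correct and the prior density is constant. The posterior nevertheless merges the two components, and its replicates cannot reproduce the skewness of the data. $\square$

*1.4. The present article.* Section 2 collects three tools. Section 3 treats doubling priors, and Section 4 all other priors. Section 5 shows how to repair a prior and deals with analytic models. Section 6 has two case studies, and Section 7 concludes. Constants $C$ and $c$ may change from line to line, but never depend on $n$, $\theta$, $\alpha$ or $D$.

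## 2. Three inequalities

*2.1. A local form of Meng's bound.* The following holds for every model and prior.

**Lemma 1.** *If $\mathrm{ppp}\le\alpha$ on the event $A$, then*
$$\int\Pr\nolimits_t(A)^2\,\pi(dt)\le2\alpha\int\Pr\nolimits_t(A)\,\pi(dt).\tag{2.1}$$

*Proof.* Let $Y$ and $Y'$ be independent samples under $t$. By symmetry,
$$\mathrm E_t\{1_Ap_t(Y)\}\ge\Pr\{Y\in A,\ Y'\in A,\ D(Y',t)\ge D(Y,t)\}\ge\tfrac12\Pr\nolimits_t(A)^2.$$
Integrate with respect to $\pi$. The left side becomes $\int_A\mathrm{ppp}\cdot m$, which is at most $\alpha\int\Pr_t(A)\,\pi(dt)$. $\square$

*Remark 2.1.* Jensen's inequality turns (2.1) into Meng's $2\alpha$ bound, and hence $\mathrm{cppp}\le2\,\mathrm{ppp}$. The symmetry argument also underlies the feasibility inequalities of auction theory (Border, 1991). We gain by keeping the square and letting $A$ depend on the true parameter. $\square$

*2.2. Tests.* We use a theorem of Le Cam (1973) and Birgé (1983); see Ghosal, Ghosh and van der Vaart (2000, Section 7). There is a universal $c_0>0$ such that, for any $\theta$, $u$ and $n$, some event $W_u$ satisfies
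$$\Pr\nolimits_\theta(W_u^c)\le2e^{-c_0nh^2(\theta,u)},\qquad \Pr\nolimits_t(W_u)\le2e^{-c_0nh^2(\theta,u)}\ \text{ whenever }h(t,u)<\tfrac12h(\theta,u).$$
The next lemma is its standard consequence.

**Lemma 2.** *In a finite-dimensional model there are $c,R_0>0$ with the following property. For all $n$, $\theta$ and $R\ge R_0$, some event $W$ satisfies*
$$\Pr\nolimits_\theta(W^c)\le e^{-cR^2},\qquad \Pr\nolimits_t(W)\le2e^{-cnh^2(\theta,t)}\ \text{ whenever }h(\theta,t)\ge R/\sqrt n.$$

*Proof.* In each shell $2^jR\le\sqrt n\,h(\theta,t)<2^{j+1}R$, $j\ge0$, choose a maximal set of points $u$ at mutual distances at least $2^{j-1}R/\sqrt n$. By (1.4) there are at most $C4^d$ of them. Let $W$ be the intersection of all the $W_u$. The second bound holds with $c=c_0/4$. The first follows, for large $R_0$, by summing $2C4^d\exp(-c_04^jR^2)$ over $j$. $\square$

*2.3. Posterior mass.* Some of our results need the Hellinger distance to control likelihood ratios.

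**Condition (R).** The $P_\theta$ are mutually absolutely continuous, and for each $q\ge2$ there is $c_q\in(0,1]$ such that
$$\int(f_\theta/f_t)^q\,dP_t\le\exp\{h^2(\theta,t)/c_q^2\}\quad\text{whenever }h(\theta,t)\le c_q.$$

This holds when likelihood ratios are bounded. Indeed $u=f_\theta/f_t-1$ is then bounded, has mean zero under $P_t$, and satisfies $\int u^2dP_t\le Ch^2$. Taylor's formula gives $\int(1+u)^qdP_t\le1+C_qh^2$.

Let $G\subset B(\theta,r)$ have positive prior mass, with $r\le c_q$, and put $m_G=\int_GL_t\,\pi(dt)/\pi(G)$. Convexity of $x\mapsto x^{1-q}$ and (R) give
$$\int L_\theta^q\,m_G^{1-q}\le\exp(nr^2/c_q^2).\tag{2.2}$$

**Lemma 3.** *Assume (R), and let $G\subset B(\theta,r)$ with $r\le c_2$ and $\pi(G)>0$. For any $F\subset\Theta$ and any event $W$,*
$$\mathrm E_\theta\{1_W\,\pi(F\mid Y)\}\le\Big\{\frac1{\pi(G)}\int_F\Pr\nolimits_t(W)\,\pi(dt)\Big\}^{1/2}\exp\Big(\frac{nr^2}{2c_2^2}\Big).$$

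*Proof.* A probability is at most its square root, and $m\ge\pi(G)m_G$. Therefore
$$1_W\,\pi(F\mid Y)\le\Big\{\frac{1_W\int_FL_t\,\pi(dt)}{\pi(G)L_\theta}\Big\}^{1/2}\Big(\frac{L_\theta}{m_G}\Big)^{1/2}.$$
Apply the Cauchy–Schwarz inequality and (2.2) with $q=2$. $\square$

## 3. The ppp under a doubling prior

*3.1. Finite-sample bounds.* The first bound below places no condition at all on the model.

**Theorem 1.** *Let $\pi$ satisfy (1.3). The following hold for all $n$, $\theta$, $D$ and $\alpha\le e^{-2}$.*

(a) *In every model, $\Pr_\theta\{\mathrm{ppp}\le\alpha\}\le C\alpha^{4/(s+4)}\{\log(1/\alpha)\}^{s/4}$.*

(b) *Under (R), $\Pr_\theta\{\mathrm{ppp}\le\alpha\}\le C_\varepsilon\alpha^{1-\varepsilon}$ for every $\varepsilon>0$. The same holds for spp.*

(c) *If $\int(f_\theta/f_t)^qdP_t\le\exp\{Cq^2h^2(\theta,t)\}$ for all $\theta,t$ and $q\ge2$, then*
$$\Pr\nolimits_\theta\{\mathrm{ppp}\le\alpha\}\le C\alpha\{\log(1/\alpha)\}^{s/2}.$$

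*Each bound also holds for $\mathrm{cppp}^*$.*

*Proof.* Write $B_K=B(\theta,K/\sqrt n)$, and let $\rho\in(0,1]$ be chosen later. Besides (1.4), we use only that
$$\pi(B_{K\rho})\le C_0K^s\pi(B_\rho)\quad\text{for }K\ge1.\tag{3.1}$$
Take $R=C_1\{\log(1/\alpha)\}^{1/2}$, with $C_1$ so large that $R\ge\max(R_0,1)$ and
$$\sum_{j\ge0}2\cdot2^{(j+1)s}\exp(-c4^jR^2)\le\alpha.$$
Let $W$ be the event of Lemma 2, so that $\Pr_\theta(W^c)\le\alpha$. Put $V=C_0(R/\rho)^s$. Applying (3.1) to $B_R$ and to the shells outside it gives
$$\pi(B_R)\le V\pi(B_\rho),\qquad\int_{B_R^c}\Pr\nolimits_t(W)\,\pi(dt)\le\alpha V\pi(B_\rho).\tag{3.2}$$

Let $A=\{\mathrm{ppp}\le\alpha\}\cap W$, and define $x\ge0$ by
$$\int\Pr\nolimits_t(A)^2\,\pi(dt)=x^2V\pi(B_\rho).$$
Split the right side of (2.1) into integrals over $B_R$ and its complement. Use Cauchy–Schwarz on the first, and (3.2) on both. The result is $x^2\le2\alpha(x+\alpha)$, so $x\le3\alpha$. The prior average of $\Pr_t(A)^2$ over $B_\rho$ is therefore at most $9\alpha^2V$. Hence
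$$\Pr\nolimits_t(A)\le3\alpha V^{1/2}\quad\text{for some }t\in B_\rho.\tag{3.3}$$
Since $\Pr_\theta\{\mathrm{ppp}\le\alpha\}\le\alpha+\Pr_\theta(A)$, it remains to pass from this $t$ to $\theta$.

For (a), the Hellinger distance between the two sample distributions is at most $\rho$. Thus $\Pr_\theta(A)\le2\Pr_t(A)+2\rho^2$. Take $\rho=\alpha^{2/(s+4)}$.

For (b) and (c), Hölder's inequality gives
$$\Pr\nolimits_\theta(A)\le\Pr\nolimits_t(A)^{1-1/q}\Big\{\int(f_\theta/f_t)^qdP_t\Big\}^{n/q}.\tag{3.4}$$
In (b), take $q\ge\max(2,2/\varepsilon)$ and $\rho=c_q$. The last factor is at most $e^{1/q}$, and $V$ is a constant times a power of $\log(1/\alpha)$. In (c), take $q=\log(1/\alpha)$ and $\rho=q^{-1/2}$. The last factor is again bounded, and $V^{1/2}\le Cq^{s/2}$. The exponent $1-1/q$ costs at most a factor $\alpha^{-1/q}=e$.

For the spp, let $H=\{(t,y):p_t(y)\le\alpha,\ y\in W\}$. Since $\Pr_t\{p_t(Y)\le\alpha\}\le\alpha$, (3.2) shows that $H$ has probability at most $2\alpha V\pi(B_\rho)$ under the joint law $\pi(dt)L_t(y)$. When $Y$ comes from $\theta$ and $t$ from the posterior, the pair has density $L_\theta/m$ relative to that law. By (2.2), with $\rho=c_q$,
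$$\int(L_\theta/m)^q\,m\le e\,\pi(B_\rho)^{1-q}.$$
Hölder's inequality bounds the probability of $H$ by $e^{1/q}(2\alpha V)^{1-1/q}$, which suffices.

The last claim holds because $\mathrm{cppp}^*$ is a ppp. $\square$

*3.2. The logarithm is needed.* The exponent $s/2$ in (c) is best possible for each $s\ge1$. Take $P_t=\mathrm N(t,1)$ on $\Theta=[-1,0]\cup\{1\}$. Give the point $1$ prior mass $\frac12$, and use the density $\frac12s|t|^{s-1}$ on $[-1,0]$. Then (1.3) and the hypothesis of (c) hold.

Define $y_0$ by $\exp(ny_0-n/2)=n^{-s/2}$, so that $y_0\to\frac12$. Let $D$ be the indicator of $A=\{y_0\le\bar Y\le y_0+1/n\}$. On $A$, the posterior probability of $[-1,0]$ is at most
$$n^{s/2}\int_0^\infty e^{-ny_0v}sv^{s-1}\,dv\le Cn^{-s/2}.$$
Also $\Pr_t(A)\le\Pr_0(A)$ for $t\le0$, while $\Pr_1(A)\le e\,n^{-s/2}\Pr_0(A)$. So on $A$ we have $\mathrm{ppp}\le\alpha_n:=Cn^{-s/2}\Pr_0(A)$. Since $\log(1/\alpha_n)\sim n/8$,
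$$S(\alpha_n)\ge\Pr\nolimits_0(A)\ge c\,\alpha_n\{\log(1/\alpha_n)\}^{s/2}.$$

*Remark 3.1.* Ratios of prior masses of Hellinger balls are familiar as sufficient conditions for posterior concentration (Ghosal, Ghosh and van der Vaart, 2000, Theorem 2.4; Birgé, 2015). The shell argument in (3.2) comes from that literature. Lemma 1 is what converts it into a bound for arbitrary discrepancies. $\square$

## 4. The ppp under all other priors

Say that a model has *regular submodels of every dimension* if, for each $N$, it contains a family $\theta(u)$, $u\in\mathbb R^N$ near zero, whose densities relative to $P_{\theta(0)}$ are $1+u^{\rm t}g+o(|u|)$ in $L^2(P_{\theta(0)})$. Here $g$ is a vector of $N$ orthonormal functions. This is the typical situation in nonparametric models.

**Theorem 2.** *Assume one of the following.*

(a) *The model is finite-dimensional and satisfies (R), and $\pi$ is not doubling.*

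(b) *The model has bounded likelihood ratios and is not finite-dimensional, and $\pi$ is arbitrary.*

(c) *The model has regular submodels of every dimension, and $\pi$ is arbitrary.*

*Then there are $n_j\to\infty$, $\theta_j\in\Theta$, and discrepancies $D_j(y)$ not involving the parameter, such that ppp, cppp, $\mathrm{cppp}^*$ and spp all tend to zero in probability under $\theta_j$.*

*4.1. A reduction.* It suffices to find, for each $\varepsilon>0$, an arbitrarily large $n$, a point $\theta$, an event $A$ and a set $F\subset\Theta$ such that
$$\Pr\nolimits_\theta(A^c)\le\varepsilon,\qquad\sup_{t\notin F}\Pr\nolimits_t(A)\le\varepsilon,\qquad\mathrm E_\theta\,\pi(F\mid Y)\le\varepsilon.\tag{4.1}$$
To see this, take $D=1_A$. Then $p_t(y)=\Pr_t(A)$ on $A$, and $p_t(y)=1$ elsewhere. So ppp and spp have mean at most $3\varepsilon$ under $\theta$. If $\mathrm{ppp}(y)<1$, the event $\{\mathrm{ppp}(Y)\le\mathrm{ppp}(y)\}$ lies inside $A$. This gives $\mathrm{cppp}^*\le\mathrm{ppp}$ everywhere. Finally $\mathrm{cppp}\le2\,\mathrm{ppp}$ by Remark 2.1.

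*4.2. Proof in case (a).* Fix $R\ge\max(R_0,1)$ with $2e^{-cR^2}\le\varepsilon$. For a point $\theta$ and a radius $r\le c_2/2$, put $n=\lceil R^2/r^2\rceil$ and $F=B(\theta,r)$. Let $A$ be the event of Lemma 2. The first two parts of (4.1) then hold.

If some ball has prior mass zero, take $F$ to be a small concentric ball. The third part is then immediate.

Otherwise $\inf_\theta\pi(B(\theta,r))>0$ for each $r>0$, because (1.4) makes the model totally bounded. The failure of doubling must therefore occur as $r\to0$. So we may choose $\theta$ and an arbitrarily small $r$ for which
$$\Lambda=\pi(B(\theta,2r))/\pi(B(\theta,r))$$
is as large as we please. Since $nr^2\le2R^2$, Lemma 3 with $G=B(\theta,2r)$ gives
$$\mathrm E_\theta\,\pi(F\mid Y)\le\Lambda^{-1/2}\exp(4R^2/c_2^2).$$
This is at most $\varepsilon$ for large $\Lambda$. $\square$

*4.3. Proof in case (b).* Lemma 2 is no longer available. Instead we find many nearby parameter values in different directions, and show that the posterior must neglect one of them.

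Use one member $\nu$ of the model as dominating measure, so that all densities lie in $[1/M,M]$ for some $M$. The distance $\|f_\theta-f_t\|$ in $L^2(\nu)$ is equivalent to $h$.

We claim that for each $N$ there are $r>0$ and $\theta_0,\ldots,\theta_N$ such that, for $1\le i\le N$:

- $\|f_{\theta_i}-f_{\theta_0}\|\le r$;
- $f_{\theta_i}$ is at distance at least $r/8$ from the affine hull of its predecessors.

Suppose this fails for some $N$. Greedy selection then shows that every ball of the model, of radius $r$, lies within $r/8$ of an affine space of dimension less than $N$. It can therefore be covered by $17^N$ balls of radius $r/2$. Iterating gives (1.4), a contradiction.

Let $e=(e_1,\ldots,e_N)^{\rm t}$ be the Gram–Schmidt basis obtained from the differences $f_{\theta_i}-f_{\theta_0}$. Note that $r\le8M$. Fix $R\ge\max(8M,23)$, and choose an even $n$ with $R^2\le nr^2\le3R^2$. Put $x(t)=\sqrt n\int e\,(dP_t-dP_{\theta_0})$. For $1\le i\le N$,
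$$x_i(\theta_i)\ge R/8,\qquad|x(\theta_i)|\le2R,\qquad\mathrm E_{\theta_0}(L_{\theta_i}/L_{\theta_0})^2\le e^{3MR^2}.\tag{4.2}$$
Also, for every $t$,
$$\int ee^{\rm t}\,dP_t\le MI.\tag{4.3}$$

Let $Z$ be $\sqrt n$ times the average of $e(Y_l)-\int e\,dP_{\theta_0}$ over the first half of the sample. Let $Z'$ be the same for the second half. Under $t$ these vectors are independent, with mean $x(t)$ and covariance at most $2MI$. Hence $Z^{\rm t}Z'$ has mean $|x(t)|^2$ and variance at most $4M|x(t)|^2+4M^2N$. Define
$$A_i=\{Z^{\rm t}Z'\le N^{2/3},\ Z_i\ge3R/32\},\qquad F_i=\{t:|x(t)|^2\le2N^{2/3},\ x_i(t)\ge R/16\}.$$
When $N$ is large relative to $R$, Chebyshev's inequality gives
$$\Pr\nolimits_{\theta_i}(A_i^c)+\sup_{t\notin F_i}\Pr\nolimits_t(A_i)\le C(R^{-2}+N^{-1/3}),\tag{4.4}$$
where $C$ depends only on $M$.

No $t$ belongs to more than $512N^{2/3}/R^2\le N^{2/3}$ of the sets $F_i$. Some $i$ therefore has $\mathrm E_{\theta_0}\pi(F_i\mid Y)\le N^{-1/3}$. By Cauchy–Schwarz and (4.2),
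$$\mathrm E_{\theta_i}\pi(F_i\mid Y)\le e^{3MR^2/2}N^{-1/6}.$$
Take first $R$ and then $N$ large. This proves (4.1) for $\theta_i$, $A_i$ and $F_i$. Also $n\ge R^2/(8M)^2$ is as large as we please. $\square$

*4.4. Proof in case (c).* Put $M=4$, and fix $R$ and $N$. Let $\theta_0=\theta(0)$ and $\theta_i=\theta(Ru_i/\sqrt n)$, where $u_i$ is the $i$th unit vector. Choose a bounded vector $e$ so close to $g$ in $L^2(P_{\theta_0})$ that $\int ee^{\rm t}dP_{\theta_0}\le2I$ and (4.2) holds for all large even $n$.

Intersect each $A_i$ with the event
$$H=\Big\{n^{-1}\sum_le(Y_l)e(Y_l)^{\rm t}\le3I\Big\}.$$
As $n\to\infty$ we have $\Pr_{\theta_i}(H)\to1$, and each $\theta_i$ eventually satisfies (4.3). For any $t$ satisfying (4.3), the earlier Chebyshev bounds apply. For any other $t$, some unit vector $v$ has $\int(v^{\rm t}e)^2dP_t>4$. Since $e$ is bounded, Chebyshev's inequality then gives $\Pr_t(H)=O(1/n)$, uniformly in such $t$. So (4.4) holds for large $n$, and the rest of the proof is unchanged. $\square$

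*Remark 4.1.* In cases (b) and (c), the construction of (4.1) uses only that $\pi(\cdot\mid y)$ is a probability distribution. Letting the prior depend on $n$ therefore does not help. Case (c) does not use domination either, so it covers the Dirichlet process model of HDS, Section 8. $\square$

## 5. Repairing the prior

*5.1. Flattening.* Let the model be finite-dimensional, and let $\pi$ give positive mass to every ball. Put $r=\rho/(2\sqrt n)$. Choose a maximal set of points $t_1,\ldots,t_J$ at mutual distances at least $r$. Assign each parameter value to its nearest $t_j$, breaking ties by index. This gives cells $\Theta_j$ with
$$B(t_j,r/2)\subset\Theta_j\subset B(t_j,r).$$
The *flattened prior* is $\pi^\flat=J^{-1}\sum_j\pi(\cdot\mid\Theta_j)$. Its ppp is obtained from the usual simulation by giving weight $1/\pi(\Theta_j)$ to each posterior draw that falls in $\Theta_j$. The construction is a relative of the net priors of Ghosal, Ghosh and Ramamoorthi (1997).

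**Theorem 3.** *Suppose that (1.4) holds.*

(a) *Let $\pi$ charge every ball, and choose $\rho$ as in the relevant part of the proof of Theorem 1. The bounds of that theorem then hold for $\pi^\flat$, with $s=d$ and with constants that do not depend on $\pi$.*

(b) *If the model is compact, then for every $s>d$ some fixed prior satisfies (1.3).*

*Proof.* The cell containing $\theta$ lies in $B(\theta,2r)=B_\rho$, so $\pi^\flat(B_\rho)\ge1/J$. The ball $B_{K\rho}$ meets only cells whose centres lie in $B(\theta,3Kr)$, and there are at most $C(3K)^d$ of these. This is (3.1), which proves (a).

For (b), Vol'berg and Konyagin (1988) proved that a compact metric space satisfying (1.4) carries a probability measure satisfying (1.3), for every $s>d$. Apply this to $\{P_\theta\}$, and carry the measure back to $\Theta$ by a Borel section of $\theta\mapsto P_\theta$. $\square$

*5.2. Analytic models.* Let $\Theta\subset\mathbb R^p$ be compact, and let the $f_\theta$ be densities relative to a probability measure $\nu$. Call the model *analytic* if, for every finite $q\ge1$:

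- $\theta\mapsto f_\theta$ extends to a holomorphic map from a complex neighbourhood of $\Theta$ into $L^q(\nu)$;
- $\sup_\theta\int f_\theta^{-q}\,d\nu<\infty$.

Nothing is assumed about the Fisher information. Examples are finite normal location mixtures with bounded means, and latent class models with response probabilities bounded away from zero and one. Mixing weights may vanish and components may coincide.

**Proposition 1.** *An analytic model is finite-dimensional and satisfies (R).*

*Proof.* Fix $q\ge4$, with conjugate exponent $q'$. For bounded $g$ put
$$\Phi_g(\theta,t)=\int g\,(f_\theta-f_t)\,d\nu.$$
Around a given point of $\Theta\times\Theta$, all these functions are holomorphic on one neighbourhood $U$, where $|\Phi_g|\le C\|g\|_{q'}$. The ring of holomorphic germs at the point is Noetherian. So the ideal generated by all the $\Phi_g$ is generated by finitely many of them, say $\Phi_{g_1},\ldots,\Phi_{g_k}$.

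We now use Cartan's division theorem (Gunning and Rossi, 1965, Section II.D). It provides a smaller neighbourhood and a constant $C$ such that every bounded holomorphic $\Phi$ on $U$ with germ in the ideal can be written there as $\sum_jH_j\Phi_{g_j}$, with $|H_j|\le C\sup_U|\Phi|$.

Take the supremum over bounded $g$ with $\|g\|_{q'}\le1$, and cover $\Theta\times\Theta$ by finitely many of the smaller neighbourhoods. We obtain finitely many bounded functions $g_j$ such that
$$\|f_\theta-f_t\|_q\le C\max_j|\Phi_{g_j}(\theta,t)|\le C'h(\theta,t).\tag{5.1}$$
The last step is Cauchy–Schwarz. Conversely,
$$h^2(\theta,t)\le\int(f_\theta-f_t)^2f_t^{-1}\,d\nu\le C\|f_\theta-f_t\|_4^2.$$
So $h$ is equivalent to the Euclidean distance between the vectors $(\int g_j\,dP_\theta)_j$. This gives (1.4).

Finally let $q\ge2$ and $u=f_\theta/f_t-1$. By (5.1) with exponent $2q$, Cauchy–Schwarz and the bound on negative moments, $\int|u|^qdP_t\le Ch^q$. Since $u$ has mean zero,
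$$\int(1+u)^qdP_t\le1+C\int(u^2+|u|^q)\,dP_t\le1+C'h^2.$$
This is (R). $\square$

The use of ideals in singular models follows Watanabe (2009). Gassiat and van Handel (2014) give explicit local entropy bounds for mixtures.

*Proof of the Main Theorem.* Both classes of models satisfy (R). Part 1 is Theorem 1(b). Part 2 follows from Theorem 2(a) and (b), together with Proposition 1. Part 3 follows from Theorem 3(b), Proposition 1, and the implication from (1.3) to (1.4). $\square$

## 6. Two case studies

*6.1. The two-component normal mixture.* The discrepancies in Theorem 2 were designed to fail. Here an ordinary one fails as well. Take the mixture of Section 1.3, with independent uniform priors for $\mu_1,\mu_2\in[-1,1]$ and a $\mathrm{Beta}(a,a)$ prior for $w$. Let $D$ be the third central sample moment.

**Proposition 2.** *Let $a>\frac12$. Let $\theta_n$ have $\mu_1=0$, $\mu_2=1$ and $w=w_n=n^{-1/2}(\log n)^{1/4}$. Then ppp and cppp tend to zero in probability under $\theta_n$.*

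*Proof.* The model is analytic, with $\nu=\mathrm N(0,1)$, so Lemmas 2 and 3 apply. Put $\delta=\mu_2-\mu_1$. The variance of a mixture is $1+\kappa_2$, and its third central moment is $\kappa_3$, where
$$\kappa_2=w(1-w)\delta^2,\qquad\kappa_3=(1-2w)\,\delta\,\kappa_2.$$
The statistic $D$ estimates $\kappa_3$ with mean squared error $O(1/n)$, uniformly over the model. Since $\kappa_3(\theta_n)\sim w_n$ and $nw_n^2\to\infty$, we have $D\ge\frac34w_n$ with probability tending to one. On that event,
$$\mathrm{ppp}\le\pi\{\kappa_3\ge w_n/2\mid Y\}+C/(nw_n^2).$$
It remains to show that this posterior probability tends to zero.

Let $G$ be the set of mixtures with $\frac13\le w\le\frac23$, with $|\mu_1|,|\mu_2|\le w_n^{1/2}$, and with mean at most $w_n$ in absolute value. Then $\pi(G)\ge cw_n^{3/2}\ge cn^{-3/4}$. A mixture whose mixing distribution has moments $m_k$ is at $\chi^2$ distance $\sum_{k\ge1}m_k^2/k!$ from $\nu$. This is $O(w_n^2)$ both on $G$ and at $\theta_n$. Hence $G\subset B(\theta_n,Cw_n)$, and the exponential factor in Lemma 3 is $n^{o(1)}$.

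Put $r_n=K(n^{-1}\log n)^{1/2}$. For large $K$, Lemma 2 gives an event $W$ with $\Pr_{\theta_n}(W)\to1$ and $\Pr_t(W)\le2/n$ outside $B(\theta_n,r_n)$. By Lemma 3, the posterior mass outside this ball tends to zero.

Inside the ball, Cauchy–Schwarz shows that the mean and $\kappa_2$ are $O(r_n)$. If also $\kappa_3\ge w_n/2$, then
$$|\delta|\ge\kappa_3/\kappa_2\ge c(\log n)^{-1/2},\qquad\text{so}\qquad w(1-w)\le Cr_n\log n.$$
Given $w$ and the location of the lighter component, the other location is confined to an interval of length $O(r_n)$. The set in question thus has prior mass at most
$$C(r_n\log n)^ar_n=n^{-(1+a)/2+o(1)}.$$
Since $(1+a)/2>\frac34$, Lemma 3 shows that its posterior mass tends to zero. The claim for the cppp follows from Remark 2.1. $\square$

The threshold $a=\frac12$ is the one above which Rousseau and Mengersen (2011) find that a superfluous component merges with another instead of emptying. Theorem 3 applies to this model, so flattening restores control of false alarms.

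*6.2. A variance component.* In the balanced normal hierarchical model with known within-group variance, the standardised group means are $\mathrm N(\mu,1+\tau^2)$. Let $(\mu,\tau)$ range over a bounded rectangle that includes $\tau=0$, with $\mu$ uniform and independent of $\tau$. This is a compact piece of a regular exponential family. So (R) holds, and $h$ is equivalent to Euclidean distance in $(\mu,\tau^2)$. Only the prior for $\tau^2$ matters.

- A uniform or truncated half-Cauchy prior on $\tau$ gives $v=\tau^2$ a density comparable to $v^{-1/2}$. This is doubling, and Theorem 1(b) applies.
- A truncated inverse gamma prior has $\pi\{\tau^2<2r\}/\pi\{\tau^2<r\}\to\infty$ as $r\to0$. Hence $S(\alpha)=1$.
- A point mass at $\tau=0$, mixed with a continuous prior, also gives $S(\alpha)=1$. A small ball that just misses the atom acquires it when its radius is doubled.

The first two cases agree with the advice of Gelman (2006), which was given on other grounds. Singular parametrisation alone is thus not the problem. What matters is an abrupt change in prior mass between neighbouring distributions.

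## 7. Related themes and concluding remarks

*7.1. Confidence sets.* The proof for the spp uses only that $\Pr_t\{p_t(Y)\le\alpha\}\le\alpha$. Under the hypotheses of the Main Theorem, a doubling prior therefore gives every $1-\alpha$ confidence set an expected posterior probability of at least $1-C_\varepsilon\alpha^{1-\varepsilon}$, at every $\theta$ and $n$. Under any other prior, Theorem 2 yields confidence sets $\{t:p_t(Y)>\alpha\}$ whose posterior probability tends to zero. Doubling is thus also the exact condition for excluding conflicts of the kind described by Lindley (1957).

*7.2. What calibration can do.* Theorem 1 covers $\mathrm{cppp}^*$ and all its iterates. It does not cover the cppp, which is meant to react to conflict between prior and data even when the model is right (HDS, Remark 4.1). Theorem 2 covers both. When the posterior has left the neighbourhood of the truth, neither calibration brings it back, and the correction must be made to the prior.

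*7.3. What has not been shown.* The bounds control false alarms but do not make the ppp uniform. Their constants grow with the dimension, as Theorem 2 leads one to expect, and they have not been tuned for numerical use. Deciding whether a given smooth prior on a singular model is doubling is a separate geometric problem. For instance, we have not settled the case $a\le\frac12$ of Section 6.1. Dependent data are not treated.
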